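\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\rot}{\mathop{\mathrm{rot}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\begin{document}
%
\title{\textbf{\Large
An elementary proof of the improved decay rate
for the magnetic heat semigroup in the plane
}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Krej\v{c}i\v{r}\'{\i}k's theorem
that the planar heat semigroup with a continuous, compactly supported
magnetic field has polynomial decay rate at least $(1+\beta)/2$,
where $\beta$ is the distance from the total flux to the integers.

The decay is read off from one time-independent inequality,
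obtained by applying a Hardy inequality to a function multiplied
by a power weight. No self-similar variables, compactness arguments
or limiting operators are needed.
For non-integer flux the proof reaches the exponent $(1+\beta)/2$ itself,
and it requires only a polynomial weight on the initial data.
\end{abstract}

\section{Introduction}
%
The aim of this note is to explain by elementary means
why a magnetic field $B=\rot A$ of compact support
speeds up the decay of solutions to
\begin{equation*}
  u_t + H_B u = 0 \,, \qquad H_B := (-i\nabla-A)^2 \,,
\end{equation*}
in $\Real^2\times(0,\infty)$.
The effect is governed by the \emph{total flux}
and by its distance to the integers,
\begin{equation*}
  \Phi_B := \frac{1}{2\pi}\int_{\Real^2} B(x)\,dx \,,
  \qquad
  \beta := \dist(\Phi_B,\Int) \in [0,\tfrac12] \,.
\end{equation*}
Write $L^2:=L^2(\Real^2)$, with norm $\|\cdot\|$,
and $L^2(K):=L^2(\Real^2,K(x)\,dx)$ with $K(x):=e^{|x|^2/4}$.
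Following~\cite{K}, define the \emph{decay rate}
\begin{equation}\label{rate}
  \gamma_B := \sup\Big\{\gamma \ \Big| \
  \sup_{t\geq0}\ (1+t)^{\gamma}\,
  \big\|e^{-H_Bt}\big\|_{L^2(K)\to L^2} < \infty \Big\} \,.
\end{equation}
We reprove the main theorem of that paper.

\begin{Theorem}[Krej\v{c}i\v{r}\'{\i}k {\cite[Thm.~1]{K}}]\label{Thm.rate}
Let $B:\Real^2\to\Real$ be continuous and compactly supported. Then
$$
  \gamma_B \geq \frac{1+\beta}{2} \,.
$$
If $B=0$, then $\gamma_B=1/2$.
\end{Theorem}

Since~\eqref{rate} is a supremum, Theorem~\ref{Thm.rate} tolerates
an arbitrarily small loss in the exponent,
and the proof in~\cite{K} does incur such a loss.
In the substantial case of non-integer flux, our argument does not.

\begin{Theorem}\label{Thm.endpoint}
Let $B$ be continuous and supported in the disc $\{|x|<R\}$,
and let $\Phi_B\notin\Int$.
There is a constant~$C$, depending only on~$\beta$ and~$R$, such that
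$$
  \big\|e^{-H_Bt}f\big\|
  \leq C\, t^{-(1+\beta)/2}\, \big\|(1+|x|)^2 f\big\|
$$
for all $t>0$ and all $f\in L^2$ for which the right hand side is finite.
\end{Theorem}

\subsection{Relation to Hardy and Rellich inequalities}
Both of our tools are classical, and both are proved below
in the form we need.
The first is the observation of Laptev and Weidl~\cite{LW} that,
on a circle of radius~$r$ enclosing the field,
the angular part of~$H_B$ is bounded from below by~$\beta^2/r^2$.
It leads to their Hardy inequality $H_B\geq c\,(1+|x|^2)^{-1}$,
which is also an ingredient of~\cite{K}.
There only the positivity of~$c$ matters.
We keep the exact coefficient~$\beta^2$ at infinity,
and the exponent comes from that coefficient.

The second is Agmon's identity~\cite{Agmon}
for the energy of a function multiplied by a weight.
It is a known way of passing from Hardy to Rellich inequalities;
see Grillo~\cite{Grillo}, Devyver, Fraas and Pinchover~\cite{DFP}
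and Robinson~\cite{Robinson}.
In~\cite{Robinson}, for example, $H\geq\eta^2$ is upgraded to
$H^2\geq c\,\eta^4$ under hypotheses that include
$|\nabla\eta|^2\leq\kappa\,\eta^4$ with $\kappa<1$.
For $\eta=\beta/r$ this would require $\beta>1$, which never holds here.
Our variation is to multiply by a weight of size~$r^{-\beta}$
instead of~$r^{-1}$, and to close the estimate by H\"older's inequality.

\subsection{Relation to previous results}
For radial fields, the improved decay was found
by Kova\v{r}\'{\i}k~\cite{Kovarik1} through separation of variables.
The proof for general fields in~\cite{K} passes to self-similar variables
and solves the resulting non-autonomous equation in a Gaussian space.
It then identifies the form domain and the spectrum
of an Aharonov--Bohm oscillator,
proves resolvent convergence to this operator by compactness,
and deduces the convergence of the lowest eigenvalue.
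Cazacu and Krej\v{c}i\v{r}\'{\i}k~\cite{CK} extended this method
to all dimensions and showed that $\gamma_B=(1+\beta)/2$
for smooth compactly supported fields in the plane.

A different approach is due to Kova\v{r}\'{\i}k~\cite{Kovarik2},
who expands the resolvent at zero energy for smooth decaying fields
by perturbing a radial model solved with Bessel functions.
His expansion already exhibits the exact power~$\beta$
in polynomially weighted spaces, and it is much finer than an upper bound.
Our contribution is therefore the proof, not the exponent.
It uses none of the steps just listed,
and from operator theory it needs only the definition of~$H_B$
and the spectral theorem.

\subsection{The idea of the proof}
Let $\beta>0$, let $\rho$ be the function $1+|x|$
made constant on a disc containing the field,
and let $u=e^{-H_Bt}f$ with $\|f\|=1$.
\smallskip \\
\textbf{I (passing to the adjoint).}
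By duality, the weight can be moved from the datum to the solution.
We have to show that $\|\rho^{-2}u\|^2\leq C\,t^{-1-\beta}$,
knowing that $\|u\|\leq1$ and $\|H_Bu\|\leq t^{-1}$.
\smallskip \\
\textbf{II (inserting a weight).}
The real part of $(\rho^{-2\beta}u,H_Bu)$
is the energy of $\rho^{-\beta}u$
minus a term with the potential $\beta^2/\rho^2$ outside the disc.
The Hardy inequality absorbs this term and leaves a positive remainder.
Hence $\|\rho^{-2}u\|^2\leq C\,t^{-1}\|\rho^{-2\beta}u\|$.
\smallskip \\
\textbf{III (interpolating).}
The same Hardy inequality gives $\|\rho^{-1}u\|\leq C\,t^{-1/2}$.
As $2\beta\leq1$, H\"older's inequality yields
$\|\rho^{-2\beta}u\|\leq C\,t^{-\beta}$, which is the missing factor.

\subsection{The content of the paper}
Section~\ref{Sec.Pre} defines the operator and settles the case $\beta=0$.
Section~\ref{Sec.main} treats $\beta>0$
and completes the proofs of both theorems.
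Section~\ref{Sec.end} comments on the scope of the method.

\section{Preliminaries}\label{Sec.Pre}
%
Let $(r,\theta)$ be polar coordinates, let $D_a:=\{r<a\}$,
and let $\|\cdot\|_\Omega$ be the norm of $L^2(\Omega)$
for $\Omega\subset\Real^2$.
Fix $R>0$ such that~$B$ is supported in~$D_R$, and put
$$
  \rho := 1+\max\{r,R\} \,.
$$

A change of gauge conjugates~$H_B$ by a function of modulus one,
so it affects neither theorem.
As in~\cite{K}, we take the transversal gauge
$$
  A = (-\sin\theta,\cos\theta)\,\frac{\alpha(r,\theta)}{r} \,,
  \qquad
  \alpha(r,\theta) := \int_0^r B(\tau\cos\theta,\tau\sin\theta)\,\tau\,d\tau \,.
$$
The potential~$A$ is bounded, and for $r\geq R$
the continuous function $\alpha(r,\cdot)$ has mean value~$\Phi_B$.
With $\nabla_{\!A}:=\nabla-iA$, the operator~$H_B$ is
the non-negative self-adjoint operator defined by the closed form
\begin{equation}\label{form}
  h_B[v] := \|\nabla_{\!A}v\|^2
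  = \|\partial_r v\|^2 + \|r^{-1}(\partial_\theta-i\alpha)v\|^2 \,,
  \qquad v\in W^{1,2}:=W^{1,2}(\Real^2) \,.
\end{equation}
This form is continuous on~$W^{1,2}$, where $C_0^\infty(\Real^2)$ is dense.

We need two facts about the semigroup.
First, if $f\in L^2$, $t>0$ and $u=e^{-H_Bt}f$,
then the spectral theorem gives $u\in\Dom(H_B)$ and
\begin{equation}\label{spectral}
  \|u\|\leq\|f\| \,, \qquad
  \|H_Bu\|\leq t^{-1}\|f\| \,, \qquad
  h_B[u]\leq t^{-1}\|f\|^2 \,.
\end{equation}
By the first bound and $K\geq1$, only times $t\geq1$ matter in~\eqref{rate}.
Second, the bounded operators $e^{-H_Bt}\rho^{-k}$ and $\rho^{-k}e^{-H_Bt}$,
with $k>0$, are mutually adjoint. Therefore
\begin{equation}\label{duality}
  \|e^{-H_Bt}f\|
  \leq \|\rho^{-k}e^{-H_Bt}\|_{L^2\to L^2}\ \|\rho^k f\| \,,
\end{equation}
and $\|\rho^kf\|$ is at most a constant times $\|f\|_{L^2(K)}$.

Finally, for $v\in C_0^\infty(\Real^2)$, $x\neq0$ and $L\geq1$,
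integration along a ray gives
\begin{equation}\label{ray}
  v(x) = v(Lx) - |x|\int_1^L (\partial_r v)(\tau x)\,d\tau \,.
\end{equation}
We shall take norms in this formula twice, using Minkowski's inequality
and the scaling rule
$\|g(\tau\,\cdot)\|_\Omega=\tau^{-1}\|g\|_{\tau\Omega}$.
The first application proves Theorem~\ref{Thm.rate} for $\beta=0$.

\begin{Proposition}\label{Prop.half}
The bound $\gamma_B\geq1/2$ holds for every flux, with equality if $B=0$.
\end{Proposition}
\begin{proof}
Divide~\eqref{ray} by $\rho\geq\max\{1,|x|\}$
and take norms over~$\Real^2$:
$$
  \|\rho^{-1}v\| \leq L^{-1}\|v\| + (\log L)\,\|\partial_r v\| \,.
$$
By density this holds for all $v\in W^{1,2}$.
Choose $v=e^{-H_Bt}f$ and $L=\sqrt t$ with $t\geq1$.
Then~\eqref{form} and~\eqref{spectral} give
$$
  \|\rho^{-1}e^{-H_Bt}\|_{L^2\to L^2}
  \leq t^{-1/2}\big(1+\tfrac12\log t\big) \,,
$$
and $\gamma_B\geq1/2$ follows from~\eqref{duality}.
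If $B=0$, the datum $e^{-|x|^2/4}\in L^2(K)$ evolves into
$(1+t)^{-1}e^{-|x|^2/(4+4t)}$, whose norm is $\sqrt{2\pi}\,(1+t)^{-1/2}$.
Thus $\gamma_0\leq1/2$.
\end{proof}

\section{The weighted estimate}\label{Sec.main}
%
Throughout this section $0<\beta\leq1/2$,
and $C$ stands for constants depending only on~$\beta$ and~$R$.

\subsection{A Hardy inequality with a remainder}
We begin with a variant of the inequality of Laptev and Weidl.
The estimate on circles in its proof is theirs~\cite{LW}.

\begin{Proposition}\label{Prop.Hardy}
For every $v\in W^{1,2}$,
\begin{equation}\label{Hardy}
  h_B[v] - \beta^2\int_{r>R}\frac{|v|^2}{\rho^2}\,dx
  \ \geq\ \frac{\beta^2}{17}\int_{\Real^2}\frac{|v|^2}{\rho^3}\,dx \,.
\end{equation}
\end{Proposition}
\begin{proof}
By density we may assume $v\in C_0^\infty(\Real^2)$.
Fix $r>R$. The function
$\varphi(\theta):=\int_0^\theta\big(\alpha(r,\tau)-\Phi_B\big)\,d\tau$
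is $2\pi$-periodic, and
$$
  (\partial_\theta-i\alpha)v
  = e^{i\varphi}\,(\partial_\theta-i\Phi_B)(e^{-i\varphi}v) \,.
$$
Expanding $e^{-i\varphi}v$ in a Fourier series
and using $|m-\Phi_B|\geq\beta$ for $m\in\Int$, we get
\begin{equation}\label{circle}
  \int_0^{2\pi}|(\partial_\theta-i\alpha)v|^2\,d\theta
  \geq \beta^2\int_0^{2\pi}|v|^2\,d\theta \,.
\end{equation}
For $r>R$ we also have $r^{-2}-\rho^{-2}=(2r+1)/(r\rho)^2\geq\rho^{-3}$.
In view of~\eqref{form}, the left hand side of~\eqref{Hardy}
is therefore at least $\beta^2Q$, where
$$
  Q := \|\partial_r v\|^2 + \int_{r>R}\frac{|v|^2}{\rho^3}\,dx \,.
$$

It remains to bound the integral over~$D_R$ by~$16\,Q$.
Taking norms over~$D_R$ in~\eqref{ray} with $L=2$, we find
$
  \|v\|_{D_R}\leq\frac12\|v\|_{D_{2R}}+R\,\|\partial_r v\|
$,
and hence
$$
  \|v\|_{D_R} \leq \|v\|_{D_{2R}\setminus D_R} + 2R\,\|\partial_r v\| \,.
$$
Since $\rho=1+R$ on~$D_R$ and $\rho\leq2(1+R)$ on~$D_{2R}$, this gives
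\[
  \int_{D_R}\frac{|v|^2}{\rho^3}\,dx
  \leq \frac{2\,\|v\|_{D_{2R}\setminus D_R}^2+8R^2\,\|\partial_r v\|^2}{(1+R)^3}
  \leq 16\,Q \,. \qedhere
\]
\end{proof}

Because $\rho^{-2}=(1+R)\rho^{-3}$ on~$D_R$,
the usual magnetic Hardy inequality is contained in~\eqref{Hardy}:
\begin{equation}\label{Hardy.usual}
  \|\rho^{-1}v\|^2 \leq 17\,(1+R)\,\beta^{-2}\,h_B[v] \,.
\end{equation}

\subsection{An interpolation inequality}
The whole gain in the decay comes from the following statement,
in which time does not appear.

\begin{Proposition}\label{Prop.key}
For every $u\in\Dom(H_B)$,
\begin{equation}\label{key}
  \|\rho^{-2}u\|^2 \leq C\,\|u\|^{1-\beta}\,\|H_Bu\|^{1+\beta} \,.
\end{equation}
\end{Proposition}
\begin{proof}
The function $w:=\rho^{-\beta}$ is bounded and Lipschitz,
so $wu$ and $w^2u$ belong to~$W^{1,2}$.
The product rule gives Agmon's identity
$$
  \Re\big\{\overline{\nabla_{\!A}(w^2u)}\cdot\nabla_{\!A}u\big\}
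  = |\nabla_{\!A}(wu)|^2 - |\nabla w|^2\,|u|^2 \,,
$$
both sides being equal to
$w^2|\nabla_{\!A}u|^2+2w\,\Re\{\bar u\,\nabla w\cdot\nabla_{\!A}u\}$.
Here $|\nabla w|=\beta w/\rho$ for $r>R$, while $\nabla w=0$ in~$D_R$.
We integrate the identity and apply~\eqref{Hardy} to~$wu$:
\begin{align*}
  \Re\,(w^2u,H_Bu)
  &= h_B[wu] - \beta^2\int_{r>R}\frac{|wu|^2}{\rho^2}\,dx \\
  &\geq \frac{\beta^2}{17}\int_{\Real^2}\frac{|u|^2}{\rho^{3+2\beta}}\,dx
  \ \geq\ \frac{\beta^2}{17}\,\|\rho^{-2}u\|^2 \,.
\end{align*}
The left hand side is at most $\|\rho^{-2\beta}u\|\,\|H_Bu\|$.
Since $2\beta\leq1$, H\"older's inequality, \eqref{Hardy.usual}
and $h_B[u]\leq\|u\|\,\|H_Bu\|$ yield
$$
  \|\rho^{-2\beta}u\|
  \leq \|u\|^{1-2\beta}\,\|\rho^{-1}u\|^{2\beta}
  \leq C\,\|u\|^{1-2\beta}\,h_B[u]^{\beta}
  \leq C\,\|u\|^{1-\beta}\,\|H_Bu\|^{\beta} \,.
$$
The two displays together prove~\eqref{key}.
\end{proof}

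\subsection{The bound on the decay rate}
\begin{proof}[Proof of Theorems~\ref{Thm.rate} and~\ref{Thm.endpoint}]
Insert $u=e^{-H_Bt}f$ into~\eqref{key}. By~\eqref{spectral},
$$
  \|\rho^{-2}e^{-H_Bt}\|_{L^2\to L^2} \leq C\,t^{-(1+\beta)/2} \,,
  \qquad t>0 \,.
$$
Theorem~\ref{Thm.endpoint} follows from~\eqref{duality} with $k=2$,
because $\rho\leq(1+R)(1+|x|)$.
As $(1+|x|)^4/K(x)$ is bounded, it implies $\gamma_B\geq(1+\beta)/2$.
The remaining cases of Theorem~\ref{Thm.rate},
namely integer flux and $B=0$, are Proposition~\ref{Prop.half}.
\end{proof}

\section{Conclusions}\label{Sec.end}
%
The improved decay is a consequence of the stationary inequality~\eqref{key}.
The heat equation entered only through the bounds~\eqref{spectral},
which every non-negative self-adjoint operator satisfies.
The flux entered only through the estimate~\eqref{circle}
on circles surrounding the field.
This is why the constant in Theorem~\ref{Thm.endpoint}
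depends on~$B$ only through~$\beta$ and~$R$.
Neither~$A$ nor~$B$ was differentiated,
so continuous fields require no approximation.

We have not reproved two results that lie outside Theorem~\ref{Thm.rate}:
the reverse inequality $\gamma_B\leq(1+\beta)/2$ for $B\neq0$
from~\cite{CK}, and the bound with constant one
and a non-explicit exponent from \cite[Thm.~2]{K}.
Moreover, our constant blows up as $\beta\to0$,
and the argument does not detect the logarithmic gain at integer flux
found in~\cite{Kovarik1}.
It would be interesting to know whether a logarithmic weight
in place of~$\rho^{-\beta}$ recovers that gain as simply.

\end{document}
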